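# Finite-state normalisation beyond neededness

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a non-sequential rewrite system, a reducible term may have no needed redex. The known general deterministic methods for finding normal forms then contract several redexes at a time, remember earlier choices, or search the reducts of the term for cycles. We show that none of this is required. Every finite weakly orthogonal term rewriting system has a normalising strategy that contracts one redex at a time and selects it by running a finite tree automaton on the current term. Selection therefore takes linear time, and we give a singly exponential bound on the number of steps. The proof combines an abstract normalisation theorem with a regular colouring of outermost reduction. The same method yields polynomial-time one-step normalising strategies for fully extended, weakly orthogonal second-order systems, such as the λ-calculus with parallel-or, and for the Pure Pattern Calculus.

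## 1. Introduction

How hard is it to choose the next redex? Take a term rewriting system (TRS) that can encode arbitrary computations and contains the rules for parallel-or:

$$\mathtt{or}(x,\mathtt{tt})\to\mathtt{tt}\qquad\qquad \mathtt{or}(\mathtt{tt},x)\to\mathtt{tt}$$

In $\mathtt{or}(s,t)$, either argument may reach $\mathtt{tt}$ while the other runs forever, and we cannot decide which. An interpreter would alternate between $s$ and $t$, remembering whose turn it is. A **one-step strategy** has no such memory: it is a function that selects a redex in each reducible term. It is **normalising** if iterating it reaches the normal form of every term that has one.

**Needed Redexes.** A TRS is *weakly orthogonal* if it is left-linear and all its critical pairs are trivial. It is *almost orthogonal* if, in addition, rules overlap only at the root, and *orthogonal* if they do not overlap at all. Huet and Lévy [HL91] proved that contracting needed redexes is normalising in orthogonal TRS. Neededness is undecidable, so they introduced the *strongly sequential* systems, in which a needed redex can be found efficiently. Comon [Com00] and Durand and Middeldorp [DM05] used tree automata to treat larger classes. This approach cannot cover parallel-or, where needed redexes may not exist.

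**Beyond Neededness.** Three methods are known for the general case.

1. *Fairness.* Outermost-fair reduction is normalising for almost orthogonal TRS [O'D77]. For fully extended higher-order systems, this was proved by van Raamsdonk [vR97] in the almost orthogonal case and by van Oostrom [vO99] in the weakly orthogonal case. Fairness is usually achieved by contracting all outermost redexes at once, or by keeping a queue.

2. *Necessary sets.* Sekar and Ramakrishnan [SR93] contract a set of redexes that cannot all be avoided. Bonelli, Kesner, Lombardi and Ríos [BKLR14] made this method axiomatic, and obtained multistep strategies for the Pure Pattern Calculus (PPC) of [JK09] and for the λ-calculus with parallel-or.

3. *Cycle detection.* Kennaway [Ken89] proved that every almost orthogonal TRS has a computable one-step normalising strategy. Antoy and Middeldorp [AM96] simplified and generalised his construction. Before choosing a step, these strategies look for cycles among reducts of bounded size, of which there may be exponentially many.

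Only the third method gives one-step strategies. Its lookahead is described in [BKLR14] as the price of contracting one redex at a time, and this motivates the multistep approach taken there. To our knowledge, not even a polynomial-time one-step normalising strategy was known for the class of orthogonal TRS.

**Normalisation without Lookahead.** Call a one-step strategy **finite-state** if it is given as follows. A deterministic bottom-up finite tree automaton labels the nodes of the term with states. Each state says either "contract here" or "go to argument $i$", and we follow these instructions from the root. This takes linear time and constructs no reduct.

**Theorem A.** *Every finite weakly orthogonal TRS has a finite-state normalising one-step strategy, whose automaton can be computed from the rules. If a term of height $H$ has a reduction to normal form consisting of $L\ge1$ parallel steps, then the strategy reaches the normal form in at most $2^{cL(H+L)}$ steps, where $c$ depends only on the TRS.*

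**Theorem B.** *Every finite, fully extended, weakly orthogonal second-order pattern rewrite system has a normalising one-step strategy computable in polynomial time. So does PPC.*

**Towards the Proof.** Suppose that terms have one of two colours, and that a term which keeps being reduced keeps changing colour. In $\mathtt{or}(s,t)$, reduce $s$ if the two colours agree and $t$ if they differ. A neglected argument keeps its colour while the other one changes, so its turn must come. This rule is a relative of Dijkstra's self-stabilising token ring [Dij74]. Breaking symmetry by comparing an object with its successor is familiar from [CV86].

The main work is to find such colours with a finite automaton, although rules may erase, copy and permute arbitrary subterms. We construct a finite-state invariant that is changed by *every* outermost step, except for steps on certain redexes that can never be useful (Prop. 7.3). The idea of being unfair to useless redexes is already present in [AM96].

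**Contributions.** The paper provides:

- a memoryless scheduling rule, with an abstract proof that it is fair and normalising;
- a finite-state colouring of outermost reduction, which gives Theorem A;
- a polynomial-time colouring for systems with binders, which gives Theorem B.

**Structure of the Paper.** Sec. 2 presents a running example. Sec. 3 and Sec. 4 give the framework and its axioms. Sec. 5 defines the strategy and proves it fair, and Sec. 6 proves it normalising. Sec. 7 verifies the axioms and derives the two theorems. Sec. 8 discusses their limits.

## 2. A Study Companion: Parallel-Or with Loops

Add the following rules to those for parallel-or:

$$\mathtt a\to\mathtt b\qquad \mathtt b\to\mathtt a\qquad \mathtt c\to\mathtt{tt}\qquad \mathtt k\to\mathtt{or}(\mathtt k,\mathtt k)$$

$$\mathtt{grow}(x)\to\mathtt{grow}(\mathtt s(x))\qquad \mathtt{swap}(x,y)\to\mathtt{swap}(y,x)$$

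Give $\mathtt a$ and $\mathtt c$ colour 0, and $\mathtt b$ colour 1. The rule of the introduction produces

$$\mathtt{or}(\mathtt a,\mathtt c)\to\mathtt{or}(\mathtt b,\mathtt c)\to\mathtt{or}(\mathtt b,\mathtt{tt})\to\mathtt{tt},$$

$$\mathtt{or}(\mathtt c,\mathtt b)\to\mathtt{or}(\mathtt c,\mathtt a)\to\mathtt{or}(\mathtt{tt},\mathtt a)\to\mathtt{tt}.$$

It leaves the cycle between $\mathtt a$ and $\mathtt b$ without detecting it. Similarly, $\mathtt{grow}(t)$ can be coloured by the parity of the number of leading $\mathtt s$ symbols of $t$.

The other two rules show what a general construction must handle. No finite automaton distinguishes $\mathtt{swap}(s,t)$ from $\mathtt{swap}(t,s)$ for all $s\ne t$. However, these terms can be contracted at the root forever, and we shall see that they may be ignored. The rule for $\mathtt k$ turns one redex into several. Thus composite terms need colours too, and the changes in their parts must not cancel out.

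## 3. Tree Reduction Systems

### 3.1. Basic components

**Terms** are finite ordered labelled trees, written $f(t_1,\dots,t_n)$. Positions are words of positive integers, and $\epsilon$ is the root. We write $t|_p$ for the subterm at $p$ and $t[s]_p$ for its replacement by $s$. The height of a term is the greatest length of one of its positions. Binders are represented with de Bruijn indices.

A **tree reduction system** consists of:

- a set $\mathcal T$ of terms, closed under subterms and under the steps defined below;
- a partial function $\rho$ on $\mathcal T$, whose domain is the set of **redexes**;
- a set of redexes that are declared **idle**.

If $t|_p$ is a redex, there is a **step** $t\to_p t[\rho(t|_p)]_p$. We write $\mathrm{Out}(t)$ for the set of **outermost** redex positions, those with no redex at a proper prefix. A step is **active** if it is outermost and its redex is not idle. A term is **live** if it has an active step.

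A redex can have an active step only at the root. If $f(t_1,\dots,t_n)$ is not a redex, its active steps are exactly those of its arguments.

### 3.2. Blanks and multisteps

The normalisation proof uses some further structure, which the strategy does not need. Suppose that $\mathcal T$ is closed under replacement of subterms and contains a leaf $\Box$, the **blank**, which is not a redex. Write $P\sqsubseteq t$ if $P$ results from replacing some subterms of $t$ by $\Box$. Let $\mathrm{Pos}^+(P)$ be the set of non-blank positions of $P$. For a set $V$ of positions, $t\backslash V$ is $t$ with the subterms at the prefix-minimal members of $V$ blanked.

Certain sets $V$ of redex positions of $t$, including the empty set and all singletons, are **multisteps** of $t$. Each has a **weight** in $\mathbb N$ and a target $s$, written $t\Rightarrow_V s$. We require $t\to^*s$ and $t\backslash V\sqsubseteq s$. The target of $\{p\}$ is that of the step at $p$.

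Finally, write $t\rhd_k t'$ if there are $P\sqsubseteq t$ and a multistep $P\Rightarrow_U Q$ of weight at most $k$ with $t'\sqsubseteq Q$.

## 4. Axioms for Tree Reduction Systems

The axioms form two groups. The first makes fair scheduling possible, and the second makes it normalising.

### 4.1. Clock axioms

**Idleness.** If $\Delta$ is an idle redex, then $\rho^n(\Delta)$ is defined for all $n$.

**Alternation.** Each active step $t\to t'$ has a colour $\chi(t,t')\in\{0,1\}$, and no infinite reduction consists of active steps of one colour.

We call $\chi$ a **clock**. It is **$K$-bounded** if every reduction by active steps of one colour has fewer than $K$ steps. Whenever we use a $K$-bounded clock, we assume that nodes have at most $A$ arguments, where $A\ge2$, and we put $M:=2AK$.

### 4.2. Blanking axioms

The first axiom says that filling blanks does not obstruct reduction.

**Lifting.** If $P\sqsubseteq t$ and $P\Rightarrow_U Q$, then $t\Rightarrow_U s$ with $Q\sqsubseteq s$.

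With binders, filling blanks may increase weights. The second axiom restores the redexes of $t$ without doing so.

**Completion.** If $P\sqsubseteq t$ and $U$ is a multistep of $P$, then there is $P^+$ with $P\sqsubseteq P^+\sqsubseteq t$ such that $U$ has the same weight in $P^+$ as in $P$, and every multistep of $t$ is a multistep of $P^+$.

The third refines the diamond property. Either $V$ is irrelevant to $U$, or it does part of the work of $U$.

**Projection.** If $t\Rightarrow_U t'$ has weight $k$ and $t\Rightarrow_V s$, then there are multisteps $t'\Rightarrow_{V'}s'$ and $s\Rightarrow s'$ such that

- (a) $t\backslash V\rhd_k t'\backslash V'$, or
- (b) $s\rhd_{k'}t'\backslash V'$ for some $k'<k$.

## 5. A Fair One-Step Strategy

This section uses only Alternation.

**Definition 5.1.** For each live term $t$ we select an active step, by induction on $t$. We write $\mathcal S(t)$ for its target and call $\chi(t,\mathcal S(t))$ the **colour of $t$**.

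- If $t$ is a redex, select the root step.
- Otherwise, take the leftmost live argument that has the same colour as the rightmost live argument, and select the step selected in it.

These steps are the **$\mathcal S$-steps**. In a reducible term that is not live, the strategy selects the leftmost outermost redex. This last clause only serves to make it total.

**Lemma 5.2 (No argument starves).** *Consider a reduction by $\mathcal S$-steps, none at the root, from $f(t_1,\dots,t_n)$. Suppose that $t_j$ is live and that no step takes place in argument $j$. Then the reduction is finite. For a $K$-bounded clock it has fewer than $M$ steps.*

*Proof.* Let $b$ be the colour of $t_j$. Label each step by the colour of the argument selected for it. This is also the colour of the rightmost live argument at that moment, whose index is at least $j$.

Suppose that a step has label $b$. Argument $j$ was eligible, so the selected argument lies strictly to its left. All arguments from $j$ onwards are unchanged. Hence the rightmost live argument is unchanged, and the next step also has label $b$.

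The reduction therefore consists of at most two blocks, labelled $1-b$ and $b$. Within one block, the steps in any one argument form a reduction by active steps of one colour. By Alternation each of these at most $2n$ reductions is finite. For a $K$-bounded clock, each has fewer than $K$ steps. ∎

A position $p$ is **pending** in $t$ if $t$ has an active step at a prefix of $p$.

**Proposition 5.3 (Fairness).** *Consider a reduction by $\mathcal S$-steps such that $p$ is pending in the source of every step, and no step is at a prefix of $p$. Then the reduction is finite. For a $K$-bounded clock it has fewer than $M^{|p|}$ steps.*

*Proof.* By induction on $p$. If $p=\epsilon$, the source of any step would be a non-idle redex, and its root would be selected. So there are no steps.

Let $p=jp'$. No step is at the root, so no source is a redex. Hence $p'$ is pending in argument $j$ of every source, and that argument is live. The steps in argument $j$ form a reduction to which the i.h. applies, so there are finitely many of them. By Lem. 5.2, every stretch without such a step is finite as well.

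For a $K$-bounded clock, any $M$ consecutive steps include one in argument $j$. A reduction with $M^{|p|}$ steps would thus have at least $M^{|p'|}$ steps there, contradicting the i.h. ∎

## 6. One-Step Normalisation

We now assume all the axioms. The measure below descends from those of [SR93, vO99, BKLR14], and blanking is a form of van Oostrom's distinction between essential and inessential redexes (see also [KS10]). We need a version that accounts for idle redexes and supports a bound on the number of steps.

### 6.1. The measure

Fix a normal form $u$ without blanks. Order $\mathbb N^L$ lexicographically and add a top element $\infty$. Let $\mu_0(t)$ be the empty tuple if $t=u$, and $\infty$ otherwise. Put

$$\mu_{L+1}(t):=\min\{\,(\mu_L(t'),k)\;:\;t\rhd_k t',\ \mu_L(t')<\infty\,\},$$

where $\min\emptyset=\infty$. If $t$ reaches $u$ in $L$ multisteps, then $\mu_L(t)<\infty$.

**Lemma 6.1 (Decrease or blank).**

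1. *If $P\sqsubseteq t$, then $\mu_L(t)\le\mu_L(P)$.*
2. *If $\mu_L(t)<\infty$, then $t\to^*u$.*
3. *If $\mu_L(t)<\infty$ and $t\Rightarrow_V s$, then $\mu_L(s)<\mu_L(t)$ or $\mu_L(t\backslash V)\le\mu_L(t)$. In either case, $\mu_L(s)\le\mu_L(t)$.*

*Proof.* Item 1 holds for $L=0$ because $u$ has no blanks. For $L>0$ it holds because $P\rhd_k t'$ implies $t\rhd_k t'$.

Item 2 follows by induction on $L$. If $t\rhd_k t'$, Lifting gives a reduct of $t$ that lies above $t'$ in $\sqsubseteq$, and item 1 applies to it.

The last sentence of item 3 follows from $t\backslash V\sqsubseteq s$. We prove the alternative by induction on $L$. For $L=0$ we have $t=u$ and $V=\emptyset$.

For $L+1$, let the minimum be attained through $P\sqsubseteq t$ and a multistep $U$ of $P$. Take $P^+$ from Completion. By Lifting and item 1, $\mu_{L+1}(P^+)=\mu_{L+1}(t)$, and this value is attained by the multistep $U$ of $P^+$. Moreover $P^+\backslash V\sqsubseteq t\backslash V$, and the target of $V$ in $P^+$ is $\sqsubseteq s$. By item 1 it suffices to prove the claim for $P^+$. We may therefore assume that $t\Rightarrow_U t'$ has weight $k$ and that $\mu_{L+1}(t)=(\mu_L(t'),k)$.

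Take $t'\Rightarrow_{V'}s'$ from Projection and apply the i.h. to it.

- If $\mu_L(s')<\mu_L(t')$, then $s\Rightarrow s'$ gives $\mu_{L+1}(s)<\mu_{L+1}(t)$, whatever its weight.
- Otherwise $\mu_L(t'\backslash V')\le\mu_L(t')$. Case (a) of Projection gives $\mu_{L+1}(t\backslash V)\le\mu_{L+1}(t)$, and case (b) gives $\mu_{L+1}(s)<\mu_{L+1}(t)$. ∎

### 6.2. Normalisation proof

Fix $L$ and write $\mu$ for $\mu_L$. Let $\mu(t)<\infty$. A **core** of $t$ is a $\sqsubseteq$-minimal $P\sqsubseteq t$ with $\mu(P)=\mu(t)$. A term may have several cores, as $\mathtt{or}(\mathtt c,\mathtt c)$ does.

**Lemma 6.2 (Cores).** *Let $P$ be a core of $t$, and let $P\sqsubseteq t'$ with $\mu(t')=\mu(t)$.*

1. *Every step of $t'$ at a position in $\mathrm{Pos}^+(P)$ strictly decreases $\mu$.*
2. *No redex of $t'$ at a position in $\mathrm{Pos}^+(P)$ is idle.*
3. *If $t$ is reducible, so is $P$.*

*Proof.* Let $p\in\mathrm{Pos}^+(P)$ and let $\Delta=t'|_p$ be a redex. Put $Q_n:=P[\rho^n(\Delta)]_p$ whenever this is defined. Since $P\sqsubseteq Q_0\sqsubseteq t'$, we have $\mu(Q_0)=\mu(t)$, and so $\mu(Q_n)\le\mu(t)$ for all $n$.

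Now $Q_n[\Box]_p=P[\Box]_p$, whose measure exceeds $\mu(t)$ by minimality of $P$. Lem. 6.1(3) therefore gives $\mu(Q_{n+1})<\mu(Q_n)$ whenever $Q_{n+1}$ is defined.

Item 1 follows because $Q_1\sqsubseteq t'[\rho(\Delta)]_p$. If $\Delta$ were idle, Idleness would give an infinite descending sequence in $\mathbb N^L$, which proves item 2. For item 3, note that $P\to^*u$. If $P$ is irreducible, then $P=u$ has no blanks, and so $t=u$. ∎

Following [DM05], call a step of $t$ at $p$ **needed** if $t[\Box]_p$ does not reduce to a normal form without blanks.

**Theorem 6.3 (The abstract normalisation result).** *Assume the clock and blanking axioms, and let $t_0$ reduce to a normal form $u$ without blanks. Then $\mathcal S$ reaches $u$ from $t_0$. The same holds if its choice may be overridden, at any time, by a needed step.*

*Proof.* Choose $L$ with $\mu_L(t_0)<\infty$. The measure never increases along a reduction from $t_0$.

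Let $t$ be a reducible reduct of $t_0$, let $P$ be a core of $t$, and let $p$ be a redex position of $P$. Consider any $t'$ with $P\sqsubseteq t'$ and $\mu(t')=\mu(t)$. By Lifting, $t'$ has a redex at $p$. The outermost redex at a prefix of $p$ lies in $\mathrm{Pos}^+(P)$, so it is not idle. Thus $p$ is pending in $t'$. In particular, $t$ is live.

Consider a reduction from $t$, by $\mathcal S$-steps and needed steps, along which $\mu$ is constant. By Lem. 6.1(2,3), it contains no needed step. By Lem. 6.2(1) and induction, its steps are outside $\mathrm{Pos}^+(P)$, and all its terms lie above $P$ in $\sqsubseteq$. So $p$ stays pending and no step is at a prefix of $p$. By Prop. 5.3 this reduction is finite, and for a $K$-bounded clock

$$\text{it has fewer than } M^{|p|}\text{ steps.}\tag{1}$$

The measure can decrease only finitely often, so the whole reduction from $t_0$ is finite. Its last term is irreducible and has finite measure. By Lem. 6.1(2), it is $u$. ∎

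The last sentence of the theorem means that any method which sometimes finds a needed redex can be completed to a normalising strategy, by using $\mathcal S$ when it finds none.

## 7. Applications

### 7.1. Weakly Orthogonal TRS

Fix a finite weakly orthogonal TRS over a finite signature. As usual, in each rule $\ell\to r$ the term $\ell$ is not a variable and contains every variable of $r$. We use weak orthogonality in the following form.

> **(WO)** If $\ell\sigma$ has a redex at a non-variable position of $\ell$, then contracting it, by any rule, yields $r\sigma$.

In particular, $\rho(\ell\sigma):=r\sigma$ is well defined. By left-linearity, all variables of a term being reduced may be read as one fresh constant. We therefore work with ground terms, adding this constant and $\Box$ to the signature. Let $h\ge1$ bound the heights of both sides of all rules.

#### 7.1.1. Local maps

A map $\varphi$ from terms to a finite set is **local** if, for some $d$, the value $\varphi(t)$ is determined by the symbols of $t$ at depth at most $d$ and the values $\varphi(t|_q)$ for $1\le|q|\le d$. A tuple of local maps is local.

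**Lemma 7.1 (Local maps are finite-state).** *A local map is computed by a deterministic bottom-up finite tree automaton.*

*Proof.* Let the state $[t]$ be the set of positions $q$ of $t$ with $|q|\le d$, each labelled by its symbol and by $\varphi(t|_q)$. There are finitely many states, and $[f(t_1,\dots,t_n)]$ is determined by $f$ and the $[t_i]$. ∎

#### 7.1.2. Root steps

The next lemma covers both $\mathtt{swap}$ and $\mathtt{grow}$ from Sec. 2, which fall under its first and second case respectively.

**Lemma 7.2 (Root invariant).** *For each rule $\ell\to r$ there is a local map $\alpha$ such that $\alpha(\ell\sigma)=\alpha(r\sigma)$ implies that $\rho^n(\ell\sigma)$ is defined for all $n$.*

*Proof.* Let $\pi_x$ be the position of the variable $x$ in $\ell$. Define a partial function $g$ on finite and infinite words over $\{1,\dots,A\}$ by

$$g(\pi v):=\pi_x v\qquad\text{if } r|_\pi=x.$$

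It is well defined because the variable positions of $r$ are pairwise disjoint. It traces a position of $r\sigma$ back to $\ell\sigma$. Let $\Pi$ be the union of the $g$-orbits of the non-variable positions of $\ell$.

*Case 1: $\Pi$ is finite.* Let $\alpha(t)$ record, for each $q\in\Pi$, the symbol of $t$ at $q$, or the fact that $q$ is not a position of $t$. By left-linearity, $\alpha(t)$ determines whether $t$ is an instance of $\ell$.

If $g(q)$ is defined, the entry of $r\sigma$ at $q$ is the entry of $\ell\sigma$ at $g(q)$. Otherwise it does not depend on $\sigma$. So there is a function $F$ with $\alpha(\rho(t))=F(\alpha(t))$ for all instances $t$ of $\ell$. If $\alpha(\ell\sigma)$ is a fixed point of $F$, then by induction every $\rho^n(\ell\sigma)$ has this same value and is an instance of $\ell$.

*Case 2: some orbit $q_0,q_1,\dots$ is an infinite set.* Then the $q_i$ are distinct and their lengths tend to infinity. Hence infinitely many $k$ satisfy $h\le|q_k|\le|q_j|$ for all $j\ge k$. Choose two such indices $k<k'$ for which $q_k$ and $q_{k'}$ have the same prefix $\xi$ of length $h$, and $|q_k|<|q_{k'}|$.

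Write $q_k=\xi\gamma$. The function $g$ inspects at most $h$ letters, and the lengths between $k$ and $k'$ never fall below $|q_k|$. By induction, $q_j=g^{j-k}(\xi)\,\gamma$ with $|g^{j-k}(\xi)|\ge h$ for $k\le j\le k'$. With $n:=k'-k$, it follows that $g^n(\xi)=\xi\beta$ for a non-empty word $\beta$.

Put $w_0:=\xi\beta\beta\beta\cdots$ and $w_i:=g^i(w_0)$. These words are ultimately periodic, and $w_n=w_0$. The passage from $w_i$ to $w_{i+1}$ replaces a prefix $\pi$ by some $\pi_x$. Let $\delta_i:=|\pi_x|-|\pi|$. Then $\sum_{i<n}\delta_i=|\beta|$.

For an infinite word $w$, let $\mathrm{len}_w(t)$ be the length of the longest prefix of $w$ that is a position of $t$. If $w_i=\pi v$ and $w_{i+1}=\pi_xv$, then

$$\mathrm{len}_{w_i}(r\sigma)=|\pi|+\mathrm{len}_v(x\sigma)=\mathrm{len}_{w_{i+1}}(\ell\sigma)-\delta_i.$$

Summing over the cycle gives

$$\sum_{i<n}\mathrm{len}_{w_i}(r\sigma)=\sum_{i<n}\mathrm{len}_{w_i}(\ell\sigma)-|\beta|.\tag{2}$$

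Let $\alpha(t)$ record $\mathrm{len}_w(t)$ modulo $|\beta|+1$, for each of the finitely many suffixes $w$ of the words $w_i$. This map is local, because $\mathrm{len}_{jw}(f(t_1,\dots,t_m))$ is $1+\mathrm{len}_w(t_j)$ if $j\le m$, and $0$ otherwise. By (2), $\alpha(\ell\sigma)\ne\alpha(r\sigma)$ for every $\sigma$. ∎

The construction is effective. Follow each orbit until it stops, repeats, or exhibits indices $k<k'$ as in Case 2. The argument uses the length condition only for $k\le j\le k'$, so this last event can be recognised.

From now on, $\alpha$ denotes the tuple of these maps over all rules. We declare a redex $\Delta$ **idle** if $\alpha(\rho(\Delta))=\alpha(\Delta)$. Lem. 7.2 gives Idleness.

#### 7.1.3. A finite-state clock

**Proposition 7.3 (Regular colouring).** *There is a map $\Phi$ with finite range such that $(\alpha,\Phi)$ is local and $\Phi(t)\ne\Phi(t')$ for every active step $t\to t'$.*

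*Proof.* Identify the range of $\alpha$ with a subset of $\mathbb Z_m$, for some $m\ge2$. All congruences between depths below are modulo $h+1$. For a function $\omega$ from redexes to $\mathbb Z_m$ and a residue $j$, put

$$\langle\omega\rangle_j(t):=\sum_{q\in\mathrm{Out}(t),\ |q|\equiv j}\omega(t|_q).$$

After an outermost step at $p$, there may be an outermost redex at $p$, one strictly above $p$, or neither. We use one kind of function $\omega$ for each possibility.

- The first function is $\alpha$ itself.

- For each word $\pi$ over $\{1,\dots,A\}$ with $1\le|\pi|\le h$, put
$$\omega^\pi(\Delta):=1+\sum_{o}\langle\omega^\pi\rangle_{-|o|}(\Delta|_o).$$
Here $o$ ranges over the positions of $\Delta$ that *branch off* $\pi$: the parent of $o$ is a proper prefix of $\pi$, but $o$ is not a prefix of $\pi$. This is a recursion on proper subterms.

- Finally, put
$$\omega^\downarrow(\Delta):=1+\sum_{q\in\mathrm{Out}(\rho(\Delta)),\ q\ne\epsilon,\ |q|\equiv0}\omega^\downarrow(\rho(\Delta)|_q).$$
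Each such $q$ has length greater than $h$, so it lies below a variable position of the right-hand side. Hence $\rho(\Delta)|_q$ is a proper subterm of $\Delta$, and this recursion is also well founded.

Let $\Phi(t)$ be the tuple of all $\langle\omega\rangle_j(t)$, for these functions $\omega$ and all residues $j$.

*Locality.* Whether $t$ is a redex is determined by its symbols up to depth $h$. If $t=f(t_1,\dots,t_n)$ is not a redex, then $\langle\omega\rangle_j(t)=\sum_i\langle\omega\rangle_{j-1}(t_i)$. If $t$ is a redex, then $\langle\omega\rangle_j(t)$ is $\omega(t)$ for $j\equiv0$, and $0$ otherwise.

It remains to compute $\omega(t)$ for $t=\ell\sigma$. For $\alpha$ and $\omega^\pi$, the definitions are already local. If $r\sigma$ is a redex, then $\omega^\downarrow(t)=1$. Otherwise

$$\omega^\downarrow(t)=1+\sum\langle\omega^\downarrow\rangle_{-|\pi|}(x\sigma),$$

summed over the variable occurrences $r|_\pi=x$ such that $r\sigma$ has no redex at a proper prefix of $\pi$. These conditions depend only on the symbols of $t$ up to depth $3h$, and each $x\sigma$ occurs in $t$ at a depth between $1$ and $h$.

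*Every active step changes $\Phi$.* Let $t\to_p t'$ be active, with redex $\Delta$.

1. *$p\in\mathrm{Out}(t')$.* Then $\mathrm{Out}(t')=\mathrm{Out}(t)$, and only the redex at $p$ has changed. So $\langle\alpha\rangle_{|p|}$ changes by $\alpha(\rho(\Delta))-\alpha(\Delta)$. This is non-zero because $\Delta$ is not idle.

2. *$p=q\pi$ with $q\in\mathrm{Out}(t')$ and $\pi\ne\epsilon$.* The term $t|_q$ is not a redex, whereas $t'|_q$ is. By left-linearity, $|\pi|\le h$. Consider $\langle\omega^\pi\rangle_{|q|}$. Outermost redexes disjoint from $q$ contribute equally in $t$ and $t'$.

   The outermost redexes of $t$ below $q$ are $\Delta$ and those of the subterms $t|_{qo}$, where $o$ branches off $\pi$. The redex $\Delta$ contributes nothing, since $|p|\not\equiv|q|$. The subterms $t|_{qo}$ are unchanged by the step, so together they contribute $\omega^\pi(t'|_q)-1$. In $t'$, all these contributions are replaced by $\omega^\pi(t'|_q)$. The sum increases by $1$.

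3. *$t'$ has no redex at a prefix of $p$.* Then $\mathrm{Out}(t')$ is $\mathrm{Out}(t)$ with $p$ replaced by the positions $pq$, for $q\in\mathrm{Out}(\rho(\Delta))$. None of these $q$ is $\epsilon$. By the definition of $\omega^\downarrow(\Delta)$, the sum $\langle\omega^\downarrow\rangle_{|p|}$ decreases by $1$. ∎

Order the range of $\Phi$ linearly, and let $K$ be its size. Put $\chi(t,t'):=1$ if $\Phi(t)<\Phi(t')$, and $0$ otherwise. Along active steps of one colour, $\Phi$ is strictly monotone. So $\chi$ is a $K$-bounded clock.

#### 7.1.4. The blanking axioms

Multisteps are the parallel steps, that is, sets of pairwise disjoint redex positions. The weight of a multistep is its cardinality. Lifting follows from left-linearity, and Completion holds with $P^+=t$.

**Lemma 7.4 (Projection).** *Parallel steps satisfy Projection.*

*Proof.* By induction on $t$. Let $t\Rightarrow_U t'$ and $t\Rightarrow_V s$.

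*Case $\epsilon\notin U\cup V$.* Apply the i.h. to each argument and combine the resulting multisteps. If (a) holds in every argument, it holds for $t$. Otherwise (b) holds in some argument. In the arguments where (a) holds, we may replace its left side by the corresponding argument of $s$, since $t\backslash V\sqsubseteq s$. Adding the weights gives (b).

*Case $U=\{\epsilon\}$.* Let $t=\ell\sigma$ and $t'=r\sigma$. Let $V_1$ consist of the members of $V$ at non-variable positions of $\ell$. The other members of $V$ rewrite $\sigma$ to some $\tau$. Let $V'$ be the set of their copies in $r\sigma$, so that $s'=r\tau$.

If $V_1=\emptyset$, then $s=\ell\tau\Rightarrow s'$. Also $t\backslash V=\ell\sigma_0$ and $t'\backslash V'=r\sigma_0$ for some $\sigma_0$, so (a) holds.

If $V_1\ne\emptyset$, then $\ell\tau\Rightarrow_{V_1}s$. By (WO), each member of $V_1$ on its own rewrites $\ell\tau$ to $r\tau$. If there is just one member, then $s=r\tau$. If there are several, note that two steps at disjoint positions with the same target both leave the term unchanged, so $s=\ell\tau=r\tau$. In both cases $s=s'$. Since $t'\backslash V'\sqsubseteq s'$, (b) holds with $k'=0$.

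*Case $V=\{\epsilon\}$ and $\epsilon\notin U$.* Let $t=\ell\sigma$ and $s=r\sigma$. If no member of $U$ is a non-variable position of $\ell$, then $t'=\ell\tau$ and $s\Rightarrow r\tau$ for some $\tau$. Take $V'=\{\epsilon\}$. Both blanked terms are $\Box$, so (a) holds.

Otherwise some $p\in U$ is a non-variable position of $\ell$. By (WO), $t\to_p s$, and hence $s\Rightarrow_{U-\{p\}}t'$. So (b) holds with $V'=\emptyset$. ∎

To count steps, we bound the depth of cores and the entries of the measure. Let $t^{[d]}$ be $t$ with all subterms at depth $d$ blanked. Put $d_L:=\mathrm{height}(u)+1+hL$.

**Lemma 7.5 (Truncation).** *If $\mu_L(t)<\infty$, then $\mu_L(t^{[d_L]})=\mu_L(t)$, and every entry of $\mu_L(t)$ is at most $A^{d_L}$.*

*Proof.* By induction on $L$, the case $L=0$ being immediate. Lifting preserves weights here, so $\mu_{L+1}(t)=(\mu_L(t'),|U|)$ for some $t\Rightarrow_U t'$. Let $U_0$ consist of the members of $U$ of length less than $d_L$. They are redex positions of $t^{[d_L+h]}$.

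A symbol of $t'$ at depth less than $d_L$ either comes from the right-hand side used at a member of $U_0$, or comes from a symbol of $t$ at depth less than $d_L+h$. Steps in $U-U_0$ do not affect it. Hence $t^{[d_{L+1}]}\rhd_{|U_0|}t'^{[d_L]}$. The i.h. and Lem. 6.1(1) give

$$\mu_{L+1}(t)\le\mu_{L+1}(t^{[d_{L+1}]})\le(\mu_L(t'),|U_0|)\le\mu_{L+1}(t).$$

So equality holds throughout, and $|U|=|U_0|\le A^{d_L}$. The other entries are bounded by the i.h. ∎

#### 7.1.5. Proof of Theorem A

All the axioms hold, so $\mathcal S$ is normalising by Thm. 6.3.

*The strategy is finite-state.* Let $[t]$ be the state of $t$ in an automaton for $(\alpha,\Phi)$. Let $\psi(t)$ record:

- the state $[t]$, and whether $t$ is reducible and whether it is live;
- if $t$ is reducible, whether the selected redex is at the root, and otherwise which argument contains it;
- if $t$ is live, the state $[\mathcal S(t)]$.

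We check that $\psi$ is local. If $t=\ell\sigma$, then $[r\sigma]$ is obtained by running the automaton on $r$, starting from the states $[x\sigma]$. This tells us whether $t$ is idle, and gives $[\mathcal S(t)]$ if it is not.

If $t=f(t_1,\dots,t_n)$ is not a redex, then $[t_i]$ and $[\mathcal S(t_i)]$ determine the colour of each live argument. So the $\psi(t_i)$ determine the selected argument $i$. If $t$ is live, $[\mathcal S(t)]$ is given by the transition for $f$, with $[\mathcal S(t_i)]$ in place of $[t_i]$.

Lem. 7.1, applied to $\psi$, yields the required automaton. Every construction used is effective.

*The number of steps.* Suppose that $t_0$ has height $H$ and reaches $u$ in $L\ge1$ parallel steps. A parallel step increases height by at most $h$, so $d:=d_L\le H+1+2hL$. By Lem. 7.5, the measure takes at most $(A^d+1)^L$ finite values, and every reduct $t$ of $t_0$ has a core $P\sqsubseteq t^{[d]}$. By (1), the measure decreases within $M^d$ steps from any reducible reduct. The total number of steps is therefore at most

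$$(A^d+1)^L\,M^d=2^{O(L(H+L))}.\qquad∎$$

### 7.2. Second-Order Systems and the λ-Calculus with Parallel-Or

For systems with binders we use a simpler clock, which compares a term with its reduct.

**Lemma 7.6 (Polynomial clock).** *Suppose that terms have binary codes, and that for some integer $e\ge2$ every active step $t\to t'$ satisfies*

$$\mathrm{code}(t')\ne\mathrm{code}(t)\qquad\text{and}\qquad|\mathrm{code}(t')|\le|\mathrm{code}(t)|^e.$$

*Then there is a clock. If codes, contracta, and the tests for being a redex and being idle are computable in polynomial time, then so is $\mathcal S$.*

*Proof.* Order codes by length and then lexicographically. The *level* of a code $w$ is the least $j\ge0$ with $|w|\le2^{e^j}$. An active step raises the level by at most one.

For an active step $t\to t'$, let $j$ be the level of the larger of the two codes. Give the step colour $j\bmod2$ if the code decreases, and $(j+1)\bmod2$ if it increases.

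Suppose that an infinite reduction by active steps has one colour. Codes cannot decrease forever, so some step increases the code. An increase followed by a decrease is impossible, since the two steps have the same larger code and hence different colours. So the codes increase from then on. Their levels tend to infinity by increments of at most one, so the colour changes, a contradiction.

To compute $\mathcal S(t)$, evaluate Def. 5.1 upwards from the outermost redexes. At each node this requires the codes of one subterm and of one of its one-step reducts. ∎

**Proof of Theorem B for pattern rewrite systems.** Terms are long normal forms in de Bruijn notation. *Second-order* means that the free variables of the rules take only arguments of base type. For a fixed finite system, matching and contraction then take polynomial time, since a contractum is built by a bounded number of first-order substitutions. Weak orthogonality makes $\rho$ well defined.

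Use any usual injective code, and declare $\Delta$ idle if $\rho(\Delta)=\Delta$. Lem. 7.6 gives a polynomial-time strategy $\mathcal S$.

We use van Oostrom's theorem [vO99]: *in a fully extended, weakly orthogonal pattern rewrite system, a term with a normal form has no infinite outermost-fair reduction.* A reduction is outermost-fair if no outermost redex persists forever as a chain of outermost residuals.

Suppose that the maximal reduction by $\mathcal S$-steps from $t_0$ does not end in a normal form. At each of its terms, insert the contractions of all outermost idle redexes. These leave the term unchanged. If the reduction ends in a reducible term that is not live, repeat these contractions forever. The result is an infinite reduction by outermost steps.

Let $p$ be a redex position of one of its terms. We claim that some later step is at a prefix of $p$. Suppose not. Since all steps are outermost, the redex at $p$ is never changed. The outermost redex at a prefix of $p$ is never idle in a subsequent term, since it would then be contracted by an inserted step. So there are infinitely many further $\mathcal S$-steps, and $p$ stays pending. This contradicts Prop. 5.3.

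At the first step at a prefix of $p$, the redex at $p$ is either eliminated or not outermost. Thus the reduction is outermost-fair, and $t_0$ has no normal form. ∎

The λ-calculus with parallel-or is a system of this kind.

### 7.3. The Pure Pattern Calculus

#### 7.3.1. Overview of PPC

We use PPC as defined in [JK09] and [BKLR14, Sec. 7.1]. Its terms are

$$t::=x\mid\widehat x\mid t\,t\mid\lambda_\theta\,t.t$$

In $\lambda_\theta\,v.s$, the set $\theta$ binds matchables $\widehat x$ in the pattern $v$ and variables $x$ in the body $s$. The *matchable forms* are the abstractions and the terms $\widehat x\,t_1\cdots t_n$. An argument is matched against a pattern by the first applicable clause below.

1. A pattern $\widehat x$ with $x\in\theta$ matches anything.
2. If either side is not a matchable form, the match waits.
3. Equal matchables match.
4. Two applications are matched componentwise. The match fails if a component fails, or if both succeed with overlapping domains. Otherwise it waits if a component waits, and succeeds if neither does.
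5. Any other match fails.

At the end, a success whose domain is not $\theta$ is turned into a failure. The term $(\lambda_\theta\,v.s)\,w$ is a redex if the match of $w$ against $v$ does not wait. It contracts to the corresponding instance of $s$ on success, and to the identity on failure.

We use the following facts from [BKLR14, Prop. 4.1, Prop. 5.1, Sec. 7.1.2]. The developments of a set of redexes have bounded length. All its complete developments have the same target and the same residual relation. Each redex has at most one ancestor. Writing $V/U$ for the residuals of $V$ after $U$, developing $U$ and then $V/U$ gives the same term as developing $V$ and then $U/V$.

A multistep is any set $U$ of redex positions, and its target is that of its complete developments. Its weight is the length of a longest complete development. If $\emptyset\ne W\subseteq U$, then $U/W$ has smaller weight than $U$. The blank is treated as a variable that is never bound.

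#### 7.3.2. The blanking axioms

**Lemma 7.7 (Matching and blanks).** *Let $P\sqsubseteq t$.*

1. *Every redex position of $P$ is one of $t$, and the two matches both succeed or both fail.*
2. *If only redexes and variables were blanked, every redex position of $t$ in $\mathrm{Pos}^+(P)$ is one of $P$.*

*Proof.* Both items follow by induction along the matching clauses, which also shows that successful matches have the same domain.

For item 1, filling blanks preserves matchable forms and their root symbols. A componentwise match that does not wait has either a failing component or two successful ones, and the i.h. preserves both situations.

For item 2, a redex, a variable or a blank is not a matchable form, even when applied to further arguments. Replacing one of these by another therefore does not change which clause applies. ∎

**Lemma 7.8 (Mirroring).** *Let $P\sqsubseteq t$ and $t\Rightarrow_X s$. Suppose that $X_1:=X\cap\mathrm{Pos}^+(P)$ is a multistep of $P$, with target $Q$.*

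1. *We have $Q\sqsubseteq s$, and the weight of $X_1$ in $P$ is at most that of $X$ in $t$.*
2. *If $X=X_1$ and the blanked subterms contain no variable other than $\Box$, the weights are equal.*
3. *If $P=t\backslash B$ for a set $B$ of redex positions with $B\cap X=\emptyset$, then $Q$ is $s$ with some members of $B/X$ blanked.*

*Proof.* Call a position of the larger term *hidden* if it is at or below a blank of the smaller one. By Lem. 7.7(1), a step $P\to_pP_1$ is mirrored by a step $t\to_pt_1$. If the match fails, both contracta are the identity. If it succeeds, the pattern and the inspected part of the argument contain no blank. The contracta then arise by substituting corresponding parts of the arguments into corresponding bodies.

In either case $P_1\sqsubseteq t_1$, and:

- hidden redexes have only hidden residuals;
- the residuals in $P_1$ of a redex of $P$ are its non-hidden residuals in $t_1$, and it acquires a hidden residual only through substitution for a hidden variable occurrence;
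- the subterms blanked in $t_1$ are copies or instances of those blanked in $t$, and are their residuals when those are redexes.

Mirror a longest complete development of $X_1$. This gives a development of $X$ after which all remaining residuals of $X$ are hidden. Completing it does not affect $\mathrm{Pos}^+(Q)$. This proves item 1.

Under the hypothesis of item 2, no residual of $X$ ever becomes hidden. So the developments in $P$ and in $t$ correspond one to one.

For item 3, the blanked subterms at the end of the mirrored development are residuals of $B$. By uniqueness of ancestors, the remaining residuals of $X$ lie strictly inside them. Completing the development leaves these residuals of $B$ at their positions. ∎

**Proposition 7.9.** *PPC satisfies the blanking axioms.*

*Proof.* Lifting follows from Lem. 7.7(1) and Lem. 7.8(1).

For Completion, let $P^+$ be $t$ with all variable occurrences outside $\mathrm{Pos}^+(P)$ blanked. By Lem. 7.7(2), it has all the redex positions of $t$. By Lem. 7.8(2), applied to $P\sqsubseteq P^+$, the weight of $U$ is unchanged.

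For Projection, let $t\Rightarrow_Ut'$ have weight $k$ and let $t\Rightarrow_Vs$. The multisteps $V':=V/U$ and $U/V$ close the diamond. Put

$$P:=t\backslash(V-U),\qquad U_1:=U\cap\mathrm{Pos}^+(P),\qquad W:=V\cap\mathrm{Pos}^+(P).$$

Then $W\subseteq U_1$, and both are multisteps of $P$ by Lem. 7.7(2). By Lem. 7.8(1,3), the multistep $P\Rightarrow_{U_1}Q$ has weight at most $k$, and $t'\backslash V'\sqsubseteq Q$.

If $W=\emptyset$, then $P=t\backslash V$ and (a) holds. Otherwise let $P\Rightarrow_WP_1$. Lem. 7.8(1) with $X=V$ gives $P_1\sqsubseteq s$. The multistep $P_1\Rightarrow_{U_1/W}Q$ has weight less than $k$, so (b) holds. ∎

#### 7.3.3. Proof of Theorem B for PPC

A de Bruijn representation must order each set $\theta$, and the strategy should not depend on that order. Call two terms *variants* if they differ only by reordering binding symbols and by injectively renaming free variables and free matchables.

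Let the code of a term record its tree of term constructors and the size of each $\theta$. For each leaf, let it also record the position of its binder, if any, and the position of the leftmost leaf with the same symbol. Here free variables and free matchables count as different symbols. Two terms have the same code exactly when they are variants. Codes and contracta are computable in polynomial time, and a step increases the length of the code at most polynomially.

Declare $\Delta$ idle if $\rho(\Delta)$ is a variant of $\Delta$. A variant of a redex is a redex, and their contracta are variants, so Idleness holds. If $t\to_pt'$ and $t'$ is a variant of $t$, then $t'|_p$ is a variant of $t|_p$. Hence every active step changes the code.

Lem. 7.6 now gives a clock and a polynomial-time strategy $\mathcal S$. By induction on terms, it selects the same position in variants, so it is a strategy on PPC terms. It is normalising by Prop. 7.9 and Thm. 6.3. ∎

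## 8. Conclusions

In weakly orthogonal rewriting, the absence of needed redexes does not force a normalising strategy to use multisteps, history or cycle detection. For every finite first-order system, a finite automaton suffices. For fully extended second-order systems and for PPC, it suffices to inspect one-step reducts.

The automaton must in general depend on the right-hand sides of the rules. A strategy that selects $\mathtt p$ in $\mathtt{or}(\mathtt p,\mathtt q)$ fails for the rules $\mathtt p\to\mathtt p$ and $\mathtt q\to\mathtt{tt}$, and symmetrically for the other choice. This familiar argument against one-step strategies is therefore valid when only left-hand sides are consulted. Theorem A shows that a finite amount of information about right-hand sides, compiled once, overcomes it.

The strategies are not optimal. They may contract redexes that turn out to be irrelevant, and we have not tried to keep the automaton small. Three questions remain.

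1. The waiting time in Prop. 5.3 is exponential in the depth of the redex. As a function of depth this is unavoidable, since there may be $2^d$ outermost redexes at depth $d$. Can a memoryless polynomial-time strategy guarantee a waiting time polynomial in the *size* of the term?
2. Can the bound in Theorem A be improved to $2^{O(H+L)}$?
3. Does Theorem B hold without full extendedness? Such systems may require steps inside a looping redex, in order to erase a bound variable, and $\mathcal S$ never takes these steps.

## References

[AM96] S. Antoy and A. Middeldorp. A sequential reduction strategy. *Theoretical Computer Science* 165(1):75–95, 1996.

[BKLR14] E. Bonelli, D. Kesner, C. Lombardi and A. Ríos. On abstract normalisation beyond neededness. arXiv:1412.2118, 2014.

[Com00] H. Comon. Sequentiality, monadic second-order logic and tree automata. *Information and Computation* 157:25–51, 2000.

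[CV86] R. Cole and U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. *Information and Control* 70(1):32–53, 1986.

[Dij74] E. W. Dijkstra. Self-stabilizing systems in spite of distributed control. *Communications of the ACM* 17(11):643–644, 1974.

[DM05] I. Durand and A. Middeldorp. Decidable call-by-need computations in term rewriting. *Information and Computation* 196(2):95–126, 2005.

[HL91] G. Huet and J.-J. Lévy. Computations in orthogonal rewriting systems, I and II. In *Computational Logic: Essays in Honor of Alan Robinson*, pages 395–443. MIT Press, 1991.

[JK09] B. Jay and D. Kesner. First-class patterns. *Journal of Functional Programming* 19(2):191–225, 2009.

[Ken89] J. R. Kennaway. Sequential evaluation strategies for parallel-or and related reduction systems. *Annals of Pure and Applied Logic* 43:31–56, 1989.

[KS10] J. Ketema and J. G. Simonsen. Infinitary combinatory reduction systems: normalising reduction strategies. *Logical Methods in Computer Science* 6(1:7), 2010.

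[O'D77] M. J. O'Donnell. *Computing in Systems Described by Equations*. LNCS 58, Springer, 1977.

[SR93] R. C. Sekar and I. V. Ramakrishnan. Programming in equational logic: beyond strong sequentiality. *Information and Computation* 104(1):78–109, 1993.

[vO99] V. van Oostrom. Normalisation in weakly orthogonal rewriting. In *RTA 1999*, LNCS 1631, pages 60–74.

[vR97] F. van Raamsdonk. Outermost-fair rewriting. In *TLCA 1997*, LNCS 1210, pages 284–299.
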